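# A short proof of the central limit theorem for conditional minimum disparity estimators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hooker (2016) states a central limit theorem for minimum disparity estimators in regression models. The estimators use kernel conditional densities, possibly centred by a Nadaraya–Watson smoother. We give a short proof. The bandwidth conditions imply that one observation moves each first-stage estimate by $o(n^{-1/2})$. One elementary variance inequality then controls both the linear term and the quadratic remainder. The printed bias and variance formulas are incorrect, so we prove the theorem with corrected formulas and explicit regularity conditions.

## 1. Introduction

**Known results.** Beran [1] proved that minimum Hellinger distance estimators are efficient. Tamura and Boos [8] treated multivariate data, where a smoothing bias appears. Lindsay [5], Park and Basu [7], and Kuchibhotla and Basu [4] treated general disparities without covariates.

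The extension to conditional models is Theorem 4.1 of Hooker [3], and I know of no other proof of it. His argument uses:

- a theory of uniform almost sure $L_1$ convergence (Section 2 and Supplements B and C);
- a Hellinger rate lemma (Lemma 4.1 and Supplement D.2);
- a central limit lemma (Lemma 4.2 and Supplement D.1);
- separate calculations for Hellinger distance.

**What is new.** We replace these by two elementary lemmas. Lemma 1, a variant of the stability lemma of Chen, Syrgkanis and Austern [2], is used twice. The first use gives a pointwise variance bound, which yields both consistency and the remainder estimate. The second reduces the limit law to convergence, at any rate, of an estimated influence function. Neither the random denominators nor the estimated residuals need a higher-order expansion. Lemma 2 treats all the disparities together.

Root densities, the quadratic remainder and centring at the smoothed density are ideas from [1, 5, 8]. No result of [3] is used.

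**What is proved.** Theorem 4.1 of [3] is false as printed: it can assign two different limit laws to one estimator (Section 5). The corrected theorem below has the same scope. It covers both estimators, every division of the covariates, mixed data in any dimension, misspecified models, and Hooker's disparities and bandwidth rates (B1)–(B4).

Its regularity conditions are not identical to the printed ones. Some are dropped, some are made precise, and some are strengthened. Section 5 lists the differences.

## 2. The theorem

### Setting

Let $Z_i=(X_i,Y_i)$ be i.i.d. with law $P$ and empirical law $P_n$. The covariate $X=(X^m,X^s,X^g)$ lies in a product $\mathcal X$ of three compact sets, any of which may be absent. The centring variables are $U=(X^m,X^s)$ and the conditioning variables are $W=(X^s,X^g)$.

The vectors $Y,U,W$ have $d,d_U,d_W$ continuous coordinates and may also have discrete ones. Points with different discrete coordinates are at infinite distance. Products of Lebesgue and counting measure are denoted by $\nu$ on the response space, and by $\mu$ on $\mathcal X$ and its factors. The density of $X$ is $h$.

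Fix the continuous response coordinates that are to be centred. Write $y^\circ$ for the projection onto them and $\nabla$ for the gradient in them. Put
$$m(u)=E[Y^\circ\mid U=u],\qquad \varepsilon=Y-m(U).$$
As in [3], the density of $\varepsilon$ given $X=x$ is assumed to have the form $f(e\mid w)$. A point $z'$ has components $x',y',u',w'$ and residual $\varepsilon'$.

Let $k(u,u')$, $\kappa(w,w')$ and $L(y-y')$ be kernels $K_U,K_W,K_Y$ rescaled to bandwidths $a,c,b$ respectively. Each is multiplied by the indicator that the discrete coordinates agree. Define
$$\hat h_U(u)=P_nk(u,U),\qquad \hat h_W(w)=P_n\kappa(w,W),\qquad \hat m(u)=\frac{P_n[k(u,U)Y^\circ]}{\hat h_U(u)},$$
$$\hat f(y\mid x)=\frac{P_n\big[\kappa(w,W)\,L\big(y-\hat m(u)-Y+\hat m(U)\big)\big]}{\hat h_W(w)} .$$

For a model $\phi_\theta(y\mid x)$, $\theta\in\Theta$, and a convex function $\Phi$, put
$$\mathcal D_x(q,\theta)=\int\Phi(q/\phi_\theta)\,\phi_\theta\,d\nu,\qquad A(r)=\Phi(r)-r\Phi'(r).$$
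In Hooker's notation, $\Phi(r)=C(r-1)$. The estimator $\hat\theta$ minimises
$$\hat D(\theta)=\int_{\mathcal X}\mathcal D_x(\hat f,\theta)\,d\hat\Pi(x).$$
His two estimators correspond to two choices of $\hat\Pi$.

- **(I)** $\hat\Pi$ is the empirical law of $X$. Its limit $\Pi$ is the law of $X$.
- **(II)** $\hat\Pi$ is the product of the empirical law of $X^m$ and $\hat h_W\mu$. Its limit $\Pi$ is the product of the laws of $X^m$ and $W$.

Let $\pi$ be the density of $\Pi$. **A bar in place of a hat means that $P_n$ is replaced by $P$ throughout.** Thus $\bar m,\bar f,\bar\Pi,\bar D$ are deterministic smoothed quantities.

From now on, functions of $(x,y)$ are written as functions of $(x,e)$, where $e=y-m(u)$. The limiting criterion is $D(\theta)=\int\mathcal D_x(f,\theta)\,d\Pi$. Dots denote derivatives in $\theta$. Constants in $\lesssim$ and $\asymp$ are uniform in the arguments and in large $n$.

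### Assumptions

**(A1) Design.** The density $h$ is bounded above and away from zero on $\mathcal X$. For some $\eta>0$, eventually $\bar h_U,\bar h_W\ge2\eta$ on the supports. The density $f$ is positive and continuous.

**(A2) Centring.** The function $m$ is Lipschitz, $\nabla f$ exists and is continuous in $e$, and
$$\sup_w\int\big(|e^\circ|^2f+|\nabla f|^2/f\big)\,d\nu<\infty .$$

**(A3) Kernels.** The kernels are bounded symmetric densities with finite second moments. The kernels $K_U$ and $K_W$ have bounded variation, meaning that they are distribution functions of finite signed measures. The Lipschitz constant $K^*(v)$ of $K_Y$ on the ball of radius 2 about $v$ is bounded and integrable in $v$. Finally,
$$a,b,c\to0,\qquad \sqrt n\,a^{d_U}b\to\infty,\qquad \sqrt n\,c^{d_W}b^d\to\infty .$$

**(A4) Disparity.** The function $\Phi$ is continuous on $[0,\infty)$ and $C^3$ on $(0,\infty)$. Either $A,A',rA',rA''$ are bounded (the *bounded case*), or $\Phi(r)=-2\sqrt r$ plus an affine function (the *Hellinger case*).

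**(A5) Model.** The density $\phi_\theta$ is positive and continuous in $\theta$. The function $D$ has a unique minimiser $\theta_f$. On a closed ball $\mathcal N\subset\Theta$ about $\theta_f$, the root density $p=\sqrt{\phi_\theta}$ is $C^2$ in $\theta$, and
$$\sup_x\int\sup_{\mathcal N}\big(|\dot p|^2+|\ddot p|^2\big)\,d\nu<\infty.$$
The matrix $H=\nabla_\theta^2D(\theta_f)$ is nonsingular. For some compact $\Theta_0\subset\Theta$ and some $\eta_0>0$, with probability tending to one,
$$\inf_{\theta\notin\Theta_0}\int\mathcal D_x(f,\theta)\,d\hat\Pi>D(\theta_f)+\eta_0 .$$
This last condition is void if $\Theta$ is compact.

**(A6) Tails.** There are numbers $\beta=\beta_n\to\infty$ and sets $\mathcal B=\mathcal B_n$ of residual values, eventually containing each compact set, with the following properties. Here $\rho=2\beta(a+b)$ and $\tau=1/(nc^{d_W}b^d)$.

1. $n\int_{|v|>\beta}K(v)\,dv\to0$ for $K=K_W$ and $K=K_Y$.
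2. $nP(\varepsilon+t\notin\mathcal B\text{ for some }|t|\le\rho)\to0$.
3. $\sup_x\int\Lambda^2f\,d\nu=O(1)$ and $\sqrt n\,\tau\int\!\int_{\mathcal B}\Lambda\,d\nu\,d\mu\to0$.
4. $f(e+t\mid w')\asymp f(e\mid w)$ for $e\in\mathcal B$, $|t|\le\rho$ and $|w-w'|\le\beta c$.

The weight is $\Lambda=|\dot\phi|/\phi$ in the bounded case and $\Lambda=|\dot\phi|/\sqrt{\phi f}$ in the Hellinger case. It is evaluated at the point $\theta_n$ defined in the theorem.

If nothing is centred, omit (A2) and everything involving $k$, and put $a=0$ in $\rho$. Bandwidths may depend on the discrete labels. In that case use the largest wherever an upper bound is needed and the smallest wherever a lower bound is needed.

### Statement

At $\theta=\theta_f$, put
$$J=A'(f/\phi)\,\dot\phi/\phi,\qquad \sigma(x)=\int A(f/\phi)\,\dot\phi\,d\nu .$$
For a vector function $j(x,e)$, let $\gamma_j(x)=-\int j\,(\nabla f)^{T}d\nu$ and
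$$\begin{aligned}\mathcal Tj(z')={}&E_\Pi\Big[j(X,\varepsilon')-\int j(X,e)f(e\mid W)\,d\nu(e)\ \Big|\ W=w'\Big]\\&+E\Big[\frac{\pi(X)}{h(X)}\gamma_j(X)-E_\Pi(\gamma_j\mid W)\ \Big|\ U=u'\Big]\,\varepsilon'^\circ .\end{aligned}$$
Set $\xi=\xi_0+\mathcal TJ$, where $\xi_0=\sigma(X)$ in case (I) and $\xi_0=E_\Pi(\sigma\mid X^m)+E_\Pi(\sigma\mid W)$ in case (II).

> **Theorem.** Assume (A1)–(A5). For large $n$, $\bar D$ has exactly one stationary point $\theta_n$ in a fixed small ball about $\theta_f$, and
> $$B_n:=\theta_n-\theta_f=-(H+o(1))^{-1}\nabla_\theta\bar D(\theta_f)\to0 .$$
> If (A6) also holds, then $\hat\theta-\theta_f-B_n=-H^{-1}P_n\xi+o_p(n^{-1/2})$, and
> $$\sqrt n\,(\hat\theta-\theta_f-B_n)\ \Rightarrow\ N\big(0,\ H^{-1}E[\xi\xi^T]H^{-1}\big).$$

**Efficiency.** Suppose the model is correct, and let $\Psi=\dot\phi/\phi$. Then $\sigma=0$, $J=-\Phi''(1)\Psi$ and $H=\Phi''(1)E_\Pi\int\Psi\Psi^T\phi\,d\nu$.

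If $W=X$, with or without centring, then $\pi=h$ and $\mathcal T\Psi=\Psi$. The limiting covariance is therefore the inverse Fisher information.

The same holds in homoscedastic Gaussian regression with $W$ absent and the whole response centred. There $\Psi=G(x)e+\Psi_2(e)$ for a matrix function $G$, so
$$\mathcal T\Psi=(EG)\varepsilon+\Psi_2(\varepsilon)+(G(X)-EG)\varepsilon=\Psi.$$

## 3. Two lemmas

Write $\|\cdot\|$ for the $L_2$ norm of a random variable. Let $Z_0$ be an extra independent observation. A dagger means that $Z_1$ has been replaced by $Z_0$ in the sample. Put $\zeta=1+|\varepsilon_0^\circ|+|\varepsilon_1^\circ|$. When $P$ or $P_n$ acts on a random function, the sample defining that function is held fixed.

**Lemma 1.** *Let $\hat\psi(z)$ depend symmetrically on $Z_1,\dots,Z_n$. Suppose that $|\hat\psi-\hat\psi^\dagger|\le\zeta G$, where the function $G$ is determined by $X_0,\dots,X_n$. Then*
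$$\sqrt n\,\|(P_n-P)\hat\psi\|\lesssim\|\hat\psi(Z_1)\|+\sqrt n\,\big(\|G(Z_0)\|+\|G(Z_2)\|\big).$$

*Proof.* Let $V_i=\hat\psi(Z_i)$, let $E_i$ integrate out $Z_i$, and let $\Delta_i=I-E_i$. The $\Delta_i$ are commuting orthogonal projections, so
$$\Big\|\sum_i\Delta_iV_i\Big\|^2=\sum_{i,l}\langle\Delta_lV_i,\Delta_iV_l\rangle\le n\|V_1\|^2+n^2\|\Delta_1V_2\|^2 .$$
Also $n(P_n-P)\hat\psi=\sum_i\Delta_iV_i-\sum_i(P\hat\psi-E_iV_i)$. Now
$$\Delta_1V_2=E_0(\hat\psi-\hat\psi^\dagger)(Z_2),\qquad P\hat\psi-E_1V_1=E_0(\hat\psi-\hat\psi^\dagger)(Z_0).$$
Given the covariates, $\zeta$ has bounded second moment and is independent of $Z_2$. So the first quantity has norm $\lesssim\|G(Z_2)\|$. The square of the second is at most $E_0\zeta^2\cdot E_0G(Z_0)^2$. The last factor depends only on covariates, so the second quantity has norm $\lesssim\|G(Z_0)\|$. ∎

In both cases of (A4) we have $|A'|\lesssim r^{-1/2}$, and hence $\Phi''=-A'/r\lesssim r^{-3/2}$. Subtracting an affine function from $\Phi$ does not change the estimator. We may therefore assume $\Phi(0)=\Phi'(\infty)=0$. Then
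$$|\Phi'|+|A'|\lesssim r^{-1/2},\qquad |\Phi|+|A|\lesssim r^{1/2}.\tag{1}$$
Put $\sigma_x(q,\theta)=\int A(q/\phi)\dot\phi\,d\nu$.

**Lemma 2.** *Let $q,q'$ be subprobability densities.*

*(a) $|\mathcal D_x(q,\theta)-\mathcal D_x(q',\theta)|\lesssim\|q-q'\|_1^{1/2}$ on $\Theta$. The same bound holds for $\sigma_x$ on $\mathcal N$.*

*(b) $\mathcal D_x$ is uniformly bounded and is continuous in $\theta$. On $\mathcal N$ it is $C^2$, with gradient $\sigma_x$. Its gradient and Hessian are uniformly bounded, and for each $x$ they are continuous in $(q,\theta)\in L_1\times\mathcal N$.*

*(c) For $r\ge0$ and $s>0$,*
$$|A(r)-A(s)-A'(s)(r-s)|\lesssim\frac{(r-s)^2}{s}\times\begin{cases}1&\text{in the bounded case,}\\ s^{-1/2}&\text{in the Hellinger case.}\end{cases}$$

*Proof.* Write $\mathcal D_x=\int F(\sqrt q,p)\,d\nu$, where $F(v,p)=p^2\Phi(r)$ and $r=v^2/p^2$. By (1),
$$|F|\lesssim vp,\quad |F_v|=|2v\Phi'|\lesssim p,\quad |F_p|=|2pA|\lesssim v,\quad |F_{pv}|=|4\sqrt rA'|\lesssim1 .$$
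Moreover $F_{pp}=2A-4rA'$ is bounded and continuous. It vanishes in the Hellinger case.

Cauchy–Schwarz and $\|\sqrt q-\sqrt{q'}\|_2^2\le\|q-q'\|_1$ give (a). With Scheffé's lemma, they also give continuity in $\theta$. The gradient and Hessian have integrands $F_p\dot p$ and $F_{pp}\dot p\dot p^T+F_p\ddot p$, so (A5) and dominated convergence give the rest of (b).

In the bounded case of (c), use Taylor's formula if $r\ge s/2$, and the bound on $A'$ if $r<s/2$. In the Hellinger case the left side equals $(\sqrt r-\sqrt s)^2/(2\sqrt s)$. ∎

## 4. Proof of the theorem

### Preliminaries

**The design measure.** We can write $\hat\Pi=n^{-2}\sum_{i,l}\Pi_{il}$, where $\Pi_{il}$ is a subprobability measure determined by $X_i,X_l$. Its mean is $\lesssim\mu$, and equals $\bar\Pi$ when $i\ne l$. The density $\bar\pi$ of $\bar\Pi$ is bounded and tends to $\pi$ in $L_1$. Three facts follow.

- **(Π1)** The measure $|\hat\Pi-\hat\Pi^\dagger|$ has mass at most $4/n$.
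- **(Π2)** $E\big[|\int t\,d(\hat\Pi-\bar\Pi)|^2\mid Z_i\big]\lesssim\sup|t|^2/n$, even if $t$ depends on $Z_i$. Indeed, after expanding the square, all but $O(n^3)$ of the $n^4$ terms have conditional mean zero.
- **(Π3)** If $V(x)\ge0$ is symmetric in the data and $E[V(x)\mid X_1,X_2]\le v(x)$ with $v$ nonrandom, then $E\int V\,d\hat\Pi\lesssim\int v\,d\mu$.

**The first stage.** Since $m$ is Lipschitz, $|\bar m-m|\lesssim a$. The random error is
$$\delta(u):=\hat m(u)-\bar m(u)=(P_n-P)\ell_u,\qquad \ell_u(z')=\frac{k(u,u')\,(y'^\circ-\bar m(u))}{\hat h_U(u)} .\tag{2}$$
If $EV^2<\infty$, then $\sup_t|(P_n-P)[V1\{U\le t\}]|=O_p(n^{-1/2})$ [9, Chapter 19]. A kernel of bounded variation is a signed mixture of such indicators, as in Nadaraya [6]. Hence, uniformly,
$$\delta=O_p(n^{-1/2}a^{-d_U})=o_p(b),\qquad \hat h_U-\bar h_U=o_p(1),\qquad \hat h_W-\bar h_W=o_p(1).$$

We may therefore replace every denominator $\hat h_U$ or $\hat h_W$ by its maximum with $\eta$, and project the numerator of $\delta$ onto the ball of radius $\eta b$. These changes have no effect on an event of probability tending to one. Identities below are used on that event. Moment bounds refer to the modified quantities.

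Now $|\delta|\le b$ always, and
$$\omega:=\sup|\delta|/b+\sup|1/\hat h_U-1/\bar h_U|+\sup|1/\hat h_W-1/\bar h_W|$$
is bounded and $o_p(1)$. By (A3), $\sup k=o(b\sqrt n)$ and $\sup\kappa=o(\sqrt n)$. This gives the key property:
$$\text{replacing $Z_1$ by $Z_0$ changes }\ \delta/b,\ 1/\hat h_U,\ 1/\hat h_W\ \text{ by at most }o(n^{-1/2})\,\zeta,\text{ uniformly.}\tag{3}$$

Put $\lambda(x)^2=P[\kappa(w,W)|\delta(u)-\delta(U)|^2]$, so that $\lambda\lesssim b\omega$. Before projection, the numerator of $\delta$ is an average of independent centred terms. Bounding the first two terms separately gives $E[|\delta(u)|^2\mid X_1,X_2]\lesssim1/(na^{d_U})$. By (Π3) and (A3),
$$\int\frac{\lambda^2}{b}\,d\hat\Pi=o_p(n^{-1/2}).\tag{4}$$

### Step 1. A pointwise bound

Put
$$\bar s(x,x')=(\bar m-m)(u)-(\bar m-m)(u'),\qquad \hat s=\bar s+\delta(u)-\delta(u').$$
Trim the kernels by setting $\tilde\kappa=\kappa1\{|w-w'|\le\beta c\}$ and $\tilde L(e)=L(e)\min\{1,(\beta+1-|e|/b)_+\}$. Define
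$$\hat\psi_{x,e}(z')=1_{\mathcal B}(e)\,\tilde\kappa(w,w')\,\tilde L(e-\varepsilon'-\hat s),\qquad \hat q(e\mid x)=P_n\hat\psi_{x,e}/\hat h_W(w).$$
Define $\bar\psi$ and $\bar q$ in the same way with bars. Thus $\hat q\le\hat f$ and $\bar q\le\bar f$ are the trimmed densities. By (A6.4), $\bar q\asymp f$ on $\mathcal B$.

Little mass is lost:
$$\int\|\hat f-\hat q\|_1\,d\hat\Pi=o_p(1/n),\qquad \int\|\bar f-\bar q\|_1\,d\mu=o(1/n).\tag{5}$$
By (A6.1), trimming each kernel costs $o(1/n)$ in mean. In case (I) the diagonal terms cost nothing, because $\tilde\kappa(w,w)=\kappa(w,w)$. The factor $1_{\mathcal B}$ affects only residuals within $\rho$ of $\mathcal B^c$. By (A6.2) these have probability $o(1/n)$, so with probability tending to one the sample contains none.

Let $L^*(e)=b^{-d}(K_Y+K^*)(e/b)\,1\{|e|\le(\beta+3)b\}$, and put
$$\hat\chi_{x,e}(z')=\hat\psi_{x,e}(z')-\bar q\,\kappa(w,w'),\qquad \psi^*_{x,e}(z')=1_{\mathcal B}\,\tilde\kappa(w,w')\,L^*(e-\varepsilon'-\bar s)+\bar q\,\kappa(w,w').$$
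The function $\psi^*$ is a deterministic envelope:
$$|\hat\chi|\lesssim\psi^*,\qquad |\hat\psi-\bar\psi|\lesssim\frac{|\delta(u)-\delta(u')|}{b}\,\psi^*,\qquad |\hat\chi-\hat\chi^\dagger|\le o(n^{-1/2})\,\zeta\psi^* .\tag{6}$$
It satisfies
$$\psi^*\lesssim n\tau,\qquad \int\psi^*\,d\nu(e)\lesssim\kappa(w,w'),\qquad E[\psi^*(Z)\mid X=x']\lesssim\kappa(w,w')f(e\mid w).\tag{7}$$
The last bound follows from (A6.4), since $(\beta+3)b+|\bar s|\le\rho$ for large $n$.

Because $P\bar\psi=\bar q\,\bar h_W$, we have the exact identity
$$\hat h_W\,(\hat q-\bar q)=R_1+R_2,\qquad R_1=(P_n-P)\hat\chi,\quad R_2=P(\hat\psi-\bar\psi).\tag{8}$$
We claim that
$$E[R_1^2\mid X_1,X_2]\lesssim\tau f,\qquad |R_2|\lesssim f\lambda/b.\tag{9}$$
The second bound follows from (6) and (7). For the first, fix $Z_1,Z_2$ and apply Lemma 1 to the other observations, with $G=o(n^{-1/2})\psi^*$. Their contribution has second moment $\lesssim P\psi^{*2}/n\lesssim\tau f$. By (7), the two omitted terms have conditional second moment $\lesssim\tau f\sup\kappa/n\lesssim\tau f$.

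### Step 2. Consistency

The density $\bar f(\cdot\mid x)$ is a mixture of the densities $f(\cdot-t\mid w')$, with weights concentrating at $(t,w')=(0,w)$. Scheffé's lemma gives $\|\bar f-f\|_1\to0$ for each $x$. By (8) and (9),
$$\tfrac12\|\hat f-f\|_1\le\int(f-\hat q)_+\,d\nu\lesssim\|\bar q-f\|_1+\int\min(f,|R_1|)\,d\nu+\omega .$$
Given $X_1,X_2$, the mean of $\min(f,|R_1|)$ is $\lesssim\min(f,\sqrt{\tau f})$. So (5), (Π3) and dominated convergence give $\int\|\hat f-f\|_1\,d\hat\Pi=o_p(1)$.

By Lemma 2(a), replacing $\hat f$ by $f$ changes $\hat D$ by $o_p(1)$ uniformly on $\Theta$. It changes the gradient by $o_p(1)$ uniformly on $\mathcal N$.

The same holds for the Hessian. Let $v_r(x)$ be the largest change in $\nabla_\theta^2\mathcal D_x$ over $\theta\in\mathcal N$ and $\|q-f\|_1\le r$. By Lemma 2(b), $v_r\to0$ boundedly as $r\to0$. The total change is $\lesssim\int(v_r+r^{-1}\|\hat f-f\|_1)\,d\hat\Pi$, and (Π3) applies.

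Next, $\mathcal D_x(f,\theta)$ and its derivatives are bounded and continuous in $\theta$. On compact sets they therefore have finite $L_1(\mu)$ bracketing numbers. By (Π2), replacing $\hat\Pi$ by $\Pi$ also costs $o_p(1)$ uniformly.

Thus $\hat D\to D$ in probability, uniformly on $\Theta_0$ and in $C^2(\mathcal N)$. Similarly $\bar D\to D$ in $C^2(\mathcal N)$, and this does not use (A6). Since $H$ is positive definite, the assertions about $\theta_n$ follow. By (A5), $\hat\theta\to\theta_f$ in probability. Hence
$$\hat\theta-\theta_n=-(H+o_p(1))^{-1}\nabla_\theta\hat D(\theta_n).\tag{10}$$

### Step 3. Linearisation

From now on $\theta=\theta_n$. Write $\|j\|_x^2=\int|j|^2f\,d\nu$ and $\|j\|_\mu^2=\int\|j\|_x^2\,d\mu$. Put
$$J_n=1_{\mathcal B}\,A'(\bar q/\phi)\,\dot\phi/\phi .$$
By (1), $|J_n|^2f\lesssim\sup_{\mathcal N}|\dot p|^2$. Also $J_n\to J$ in $f\,d\nu\,d\mu$-measure. Dominated convergence gives
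$$\sup_x\|J_n\|_x\lesssim1,\qquad \|J_n-J\|_\mu\to0 .\tag{11}$$

With $\tilde f=\tilde L*f$, we have
$$R_2=1_{\mathcal B}\int\tilde\kappa(w,w')\big[\tilde f(e-\hat s\mid w')-\tilde f(e-\bar s\mid w')\big]\,dP(x').$$
Let $j$ vanish off $\mathcal B$, and let $|w-w'|\le\beta c$. Cauchy–Schwarz, (A2) and (A6.4) give
$$\int|j|\,|\nabla f(e-t\mid w')|\,d\nu\lesssim\|j\|_x\qquad(|t|\le\rho).$$
Now $\nabla\tilde f=\tilde L*\nabla f$, $\nabla^2\tilde f=\nabla\tilde L*(\nabla f)^T$ and $\|\nabla\tilde L\|_1\lesssim1/b$. Taylor's formula therefore gives
$$\int|j|\,|R_2|\,d\nu\lesssim\lambda\|j\|_x,\tag{12}$$
$$\int jR_2\,d\nu=\int\tilde\kappa(w,w')\,\gamma_{j,n}(x,x')\,\big(\delta(u)-\delta(u')\big)\,dP(x')+O\big(\|j\|_x\lambda^2/b\big).\tag{13}$$
Here $\gamma_{j,n}(x,x')=-\int j\,\nabla\tilde f(e-\bar s\mid w')^T\,d\nu$, and $|\gamma_{j,n}|\lesssim\|j\|_x$ wherever $\tilde\kappa>0$.

Apply Lemma 2(c) with $r=\hat q/\phi$ and $s=\bar q/\phi$. Then use (8), (9), and (12) with $j=\Lambda1_{\mathcal B}$:
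$$\Big|\sigma_x(\hat q,\theta_n)-\sigma_x(\bar q,\theta_n)-\int J_n(\hat q-\bar q)\,d\nu\Big|\lesssim\int_{\mathcal B}\frac{\Lambda(R_1^2+R_2^2)}{f}\,d\nu\lesssim\int_{\mathcal B}\frac{\Lambda R_1^2}{f}\,d\nu+\frac{\lambda^2}{b}.$$
The $\hat\Pi$-integral of the right side is $o_p(n^{-1/2})$, by (9), (Π3), (A6.3) and (4).

To collect the linear terms, define $\hat{\mathcal T}j=\int T_x\,d\hat\Pi(x)$, where
$$T_x(z')=\frac1{\hat h_W(w)}\Big[\int j(x,e)\,\hat\chi_{x,e}(z')\,d\nu(e)+\int\tilde\kappa(w,w'')\,\gamma_{j,n}(x,x'')\,(\ell_u-\ell_{u''})(z')\,dP(x'')\Big].$$
By (5) and Lemma 2(a), trimming changes the gradients of $\hat D$ and $\bar D$ by $o_p(n^{-1/2})$. Since $\nabla_\theta\bar D(\theta_n)=0$, equations (2), (4), (8) and (13) give
$$\nabla_\theta\hat D(\theta_n)=\int\sigma_x(\bar q,\theta_n)\,d(\hat\Pi-\bar\Pi)+(P_n-P)\hat{\mathcal T}J_n+o_p(n^{-1/2}).\tag{14}$$

The first integrand is bounded and tends to $\sigma$ in measure. In case (I), the first term is therefore $(P_n-P)\xi_0+o_p(n^{-1/2})$.

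In case (II) it is $(P_n\otimes P_n-P\otimes P)t_n$, where $t_n(x,x')$ is bounded and tends to $\sigma(x^m,w')$ in measure. The doubly centred part is $O_p(1/n)$. The two linear parts again give $(P_n-P)\xi_0+o_p(n^{-1/2})$.

### Step 4. The influence function

We now apply Lemma 1 to $\hat{\mathcal T}J_n-\mathcal TJ$. Put
$$M(x,x')=\kappa(w,w')+k(u,u')+P[\kappa(w,W)k(U,u')].$$
Then $\sup M=o(\sqrt n)$, and $M$ has bounded $\mu$-integral in each variable. Up to a constant, $T_x$ has the deterministic envelope
$$T^*_x(z')=\int|j|\,\psi^*_{x,e}(z')\,d\nu(e)+\|j\|_x\,(1+|\varepsilon'^\circ|)\,M(x,x').$$
By (7) and Cauchy–Schwarz,
$$E[T_x^*(Z)^2\mid X=x']^{1/2}\lesssim\|j\|_xM(x,x').$$
Apply Minkowski's inequality conditionally on the covariates, then (Π2), then Cauchy–Schwarz with weight $M$. For every $i\ge0$ this gives
$$\Big\|\int T^*_x(Z_i)\,d\hat\Pi\Big\|\lesssim\Big\|\int\|j\|_xM(x,X_i)\,d\hat\Pi\Big\|\lesssim\|j\|_\mu+o(1)\sup_x\|j\|_x .\tag{15}$$

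**Stability.** Take $j=J_n$. By (3) and (6), the hypothesis of Lemma 1 holds with a constant multiple of
$$G=o(n^{-1/2})\int T_x^*\,d\hat\Pi+\int T_x^*\,d|\hat\Pi-\hat\Pi^\dagger| .$$
We have $\|G(Z_i)\|=o(n^{-1/2})$. For the first term this follows from (11) and (15). For the second, Minkowski's inequality and (Π1) give the bound $O(\sup M/n)$.

**Convergence.** It remains to show that $\|(\hat{\mathcal T}J_n-\mathcal TJ)(Z_1)\|\to0$. Jensen's inequality and (A2) give $\|\mathcal Tj(Z_1)\|\lesssim\|j\|_\mu$. Both operators are linear, and smooth compactly supported functions are dense for $\|\cdot\|_\mu$. By (11) and (15), it therefore suffices to prove $\|(\hat{\mathcal T}j-\mathcal Tj)(Z_1)\|\to0$ for each fixed smooth $j$ with compact support.

Such a $j$ eventually vanishes off $\mathcal B$, and $T_x^*\lesssim(1+|\varepsilon'^\circ|)M$. Let $\bar T_x$ be $T_x$ with all hats replaced by bars, including the denominator of $\ell_u$. Then $|T_x-\bar T_x|\lesssim\omega T_x^*$. Since $\omega$ is bounded and $o_p(1)$, (Π2) gives
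$$\Big\|\hat{\mathcal T}j(Z_1)-\int\bar T_x(Z_1)\,d\bar\Pi\Big\|\to0 .$$
The function $\int\bar T_x(z')\,d\bar\Pi$ is deterministic and is $\lesssim1+|\varepsilon'^\circ|$. Its ingredients converge as follows.

- Uniformly, $\bar m\to m$ and $\int j(x,e)\tilde L(e-\varepsilon'-\bar s)\,d\nu\to j(x,\varepsilon')$.
- After integration by parts, $\gamma_{j,n}(x,x'')\to\int\nabla j(x,e)f(e\mid w'')\,d\nu$ uniformly. The limit is continuous and equals $\gamma_j(x)$ at $w''=w$.
- The functions $\bar\pi$, $\bar h_U$, $\bar h_W$ and $\int j\bar q\,d\nu$ converge boundedly in measure. Their limits are $\pi$, the densities of $U$ and $W$, and $\int jf\,d\nu$.

The kernels $k,\kappa,\tilde\kappa$ are approximate identities in $L_1(\mu)$. Hence the term containing $\bar\chi$ tends in probability to the first line of $\mathcal Tj$. The terms containing $\ell_u$ and $\ell_{u''}$ tend to the two parts of the second line. Dominated convergence gives convergence in $L_2$.

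Lemma 1 and (14) now yield
$$\nabla_\theta\hat D(\theta_n)=(P_n-P)\xi+o_p(n^{-1/2}).$$
The function $\xi$ is square integrable. It has mean zero, because $\int\sigma\,d\Pi=\nabla_\theta D(\theta_f)=0$ and the two lines of $\mathcal TJ$ are centred given $W$ and $U$ respectively. Equation (10) and the ordinary central limit theorem complete the proof. ∎

## 5. Relation to the printed statement

### Three necessary corrections

**The variance.** Let $X$ be a fair bit, and let $Y$ be a bit with $P(Y=X\mid X)=3/4$. Fit $\phi_\theta(1\mid x)=\theta\in[0.1,0.9]$ without centring, using $\Phi(r)=\exp(1-r)+r-2$. The printed hypotheses hold, and $\theta_f=1/2$ by symmetry and strict convexity.

The two estimators coincide here, and so do their printed biases. But their printed score variances are $EJ^2$ and $E(J+2\int Jf\,d\nu)^2$. These differ by $8E(\int Jf\,d\nu)^2$. This is positive, because at $x=1$
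$$\int Jf\,d\nu=\tfrac32A'(\tfrac32)-\tfrac12A'(\tfrac12)\ne0 .$$
So the two printed conclusions contradict each other. When the model is correct, the terms of $\mathcal TJ$ agree with those in Lemma 4.2 of [3], up to misprints.

**The bias.** Without centring, the printed bias is $2\iint J\,E\hat g_n$, where $\hat g_n$ is the joint kernel density estimate. Reparametrising by $2\theta$ doubles the estimator and halves this expression. It can therefore be right in both parametrisations only if it is $O(n^{-1/2})$. For the correct model $N(0,\theta)$ with $b=n^{-1/5}$, it has order $n^{-2/5}$.

To see the intended formula, take a correct uncentred model in case (II) and linearise $A$ at 1. Our $B_n$ becomes $-H^{-1}\iint J\,E\hat g_n$.

**The Hellinger weight.** The printed tail conditions concern $\Psi=\dot\phi/\phi$, although the printed proof applies them to $J$. Under misspecification, (A6.3) with $\Lambda=|\Psi|$ is not enough.

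Take no covariates and no centring, $f$ standard normal, $K_Y$ compactly supported, and $b=n^{-1/5}$. Let $\phi_\theta=(1+\theta t)\phi_0$ for small $|\theta|$, where $\phi_0$ is the Cauchy density. Choose $t$ smooth and equal to 1 outside $[-1,1]$, with $\int t\phi_0=\int t\sqrt{\phi_0f}=0$. Then $\theta_f=0$, and all our assumptions hold with the bounded weight $|\Psi|$. However,
$$\nabla_\theta\hat D(\theta_n)=-\int\dot p\,\frac{\hat f-\bar f}{\sqrt{\bar f}}+\int\dot p\,\frac{\big(\sqrt{\hat f}-\sqrt{\bar f}\big)^2}{\sqrt{\bar f}} .$$
The first integral has mean zero and variance $O(1/n)$. In the second, $[-1,1]$ contributes $O_p(1/(nb))$. Elsewhere the integrand is nonnegative, with $\dot p\asymp1/|y|$.

On the set where $n^{-0.9}\le f\le n^{-0.85}$, we have $\bar f\asymp f$ and $P(\hat f(y)>0)\lesssim n^{-0.05}$. With probability tending to one, $\hat f$ vanishes on half of this set, which contributes $\gtrsim n^{-0.45}$. The Hessian is bounded, so $\sqrt n\,|\hat\theta-\theta_n|\to\infty$ in probability.

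### The hypotheses

| Here | In [3] | Difference |
|---|---|---|
| (A1) | (D1), (D4) | Continuity must be read on the support, so we add a lower bound on $\bar h_U,\bar h_W$ to control its boundary. The ratio in (N2)(iv) presupposes positivity of $f$. |
| (A2) | (D5), (E1), (E2) | (D5) is stated in [3] but not listed in its theorem. We strengthen (E1) to bounded Fisher information for location. |
| (A3) | (K1)–(K6), (B1)–(B4) | We give "bounded variation and finite modulus of continuity" a precise form, which includes integrability of $K^*$. Our bandwidth conditions follow from the printed ones. |
| (A4) | (N4) | The same disparities are covered. |
| (A5) | (P1)–(P4), (N3) | An integrable envelope replaces the supremum bound (N3), and (P4) is given a margin. Positivity of $\phi$, a unique interior minimum and invertibility of $H$ are made explicit. In case (II), $\theta_f$ and $H$ refer to that estimator's own limiting criterion. |
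| (A6) | (N1), (N2) | The conditions are restated for residuals, and the shift radius includes $a$. Kernel truncation is expressed by tail mass. The Hellinger weight is corrected. |

The Fisher information condition is needed only with centring. It makes $\gamma_J$ finite. The printed variance contains the same quantity in the form $\int(\nabla J)f\,d\nu$, but the printed hypotheses do not require $J$ to be differentiable.

We do not use (D3), (K3), (P3), or the shifted and derivative conditions in (N1). Apart from the three corrections above, I do not claim that the changes are necessary.
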